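\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\jp}[1]{[\![#1]\!]}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\SX}{\mathcal{SX}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}

\title[Two-Phase Flows with Phase Transitions]{Convergence to Equilibrium for Incompressible Two-Phase Flows with Phase Transitions and Non-Equal Densities}
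\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the thermodynamically consistent sharp interface model for two incompressible viscous phases of different densities which exchange mass. We prove that every $L_p$-solution either converges exponentially to an equilibrium, or eventually leaves every bounded set of non-degenerate states. The limit need not be stable. For global solutions, exponential convergence in the energy norm holds in all dimensions without regularity bounds on velocity or temperature. It suffices to have the uniform ball condition and a condition on the range of the temperature, which is void for a class of constitutive laws. Near an equilibrium with $m\ge2$ droplets, all data off a Lipschitz manifold of codimension $m-1$ lead to singular solutions.
\end{abstract}

\maketitle

\section{Introduction}

A bounded domain $\Omega\subset\R^n$, $n\ge2$, of class $C^{3-}$ is filled by two incompressible viscous phases with constant positive densities $\rho_1\ne\rho_2$. The disperse phase $\Omega_1(t)$ is compactly contained in $\Omega$, the surrounding phase $\Omega_2(t)$ is connected, and $\Gamma(t)=\partial\Omega_1(t)$ separates them. We write $\nu$ for the normal of $\Gamma$ pointing into $\Omega_2$, $V$ for the normal velocity, $H=-\dv_\Gamma\nu$ for the curvature, $P_\Gamma$ for the tangential projection, and $\jp{v}=v_2-v_1$.

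The material is described by the surface tension $\sigma>0$, the free energies $\psi_i\in C^3(0,\infty)$, and the viscosities and heat conductivities $\mu_i,d_i\in C^2(0,\infty)$. Entropy, internal energy and heat capacity are $\eta_i=-\psi_i'$, $\epsilon_i(s)=\psi_i(s)+s\eta_i(s)$ and $\kappa_i=\epsilon_i'$. Throughout we assume $\kappa_i,\mu_i,d_i>0$, and we mostly omit the index $i$.

With $D(u)=(\nabla u+[\nabla u]^{\sf T})/2$ and $T=2\mu(\theta)D(u)-\pi\,{\rm Id}$, the velocity $u$, the pressure $\pi$ and the temperature $\theta$ satisfy
\begin{equation}\label{bulk}
\begin{aligned}
\rho(\partial_tu+u\cdot\nabla u)-\dv T=0,\qquad \dv u&=0&&\text{in }\Omega\setminus\Gamma(t),\\
\rho\kappa(\theta)(\partial_t\theta+u\cdot\nabla\theta)-\dv(d(\theta)\nabla\theta)&=2\mu(\theta)|D(u)|^2&&\text{in }\Omega\setminus\Gamma(t),\\
u=0,\qquad\partial_\nu\theta&=0&&\text{on }\partial\Omega.
\end{aligned}
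\end{equation}
On $\Gamma(t)$ they are coupled to the phase flux $j$ by
\begin{equation}\label{interface}
\begin{aligned}
&\jp{u}=\jp{1/\rho}j\nu,&&\jp{1/\rho}j^2\nu-\jp{T\nu}=\sigma H\nu,\\
&\jp{\theta}=0,&&\theta\jp{\eta(\theta)}j-\jp{d(\theta)\partial_\nu\theta}=0,\\
&V=u\cdot\nu-j/\rho,\qquad&&\jp{\psi(\theta)}+\jp{1/2\rho^2}j^2-\jp{T\nu\cdot\nu/\rho}=0.
\end{aligned}
\end{equation}
See \cite{PSSS} for the derivation. The total energy and the total entropy are
$$\sE=\int_\Omega\rho\Big(\frac{|u|^2}2+\epsilon(\theta)\Big)dx+\sigma|\Gamma|,\qquad\Phi=\int_\Omega\rho\eta(\theta)\,dx.$$
Along a solution, $\sE$, the volume $|\Omega_1|$ and the number $m$ of components of $\Omega_1$ are constant, and $\Phi$ is nondecreasing. The set $\cE$ of non-degenerate equilibria consists of the states with $u=0$ and constant $\theta$ in which $\Omega_1$ is a union of balls of equal radius with disjoint closures in $\Omega$.

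Fix $p>n+2$. The state manifold $\SM$ consists of all $z=(u,\theta,\Gamma)$ such that $(u,\theta)\in W^{2-2/p}_p(\Omega\setminus\Gamma)^{n+1}$, $\Gamma\in W^{3-2/p}_p$, $\theta>0$ on $\bar\Omega$, $\dv u=0$, the conditions on $\partial\Omega$ hold, and on $\Gamma$
$$P_\Gamma\jp{u}=P_\Gamma\jp{\mu(\theta)D(u)\nu}=0,\qquad\jp{\theta}=\theta\jp{\eta(\theta)}j-\jp{d(\theta)\partial_\nu\theta}=0,$$
where $j=\jp{u\cdot\nu}/\jp{1/\rho}$. Pr\"uss, Shimizu and Wilke \cite{PSW} proved that \eqref{bulk}, \eqref{interface} generates a local semiflow on $\SM$, and that an equilibrium is stable precisely if $m=1$. By a solution we mean an orbit of this semiflow, on its maximal interval $[0,t_*)$.

Let $r(\Gamma)$ be the largest radius $r$ such that $\Gamma$ is touched at each point by a ball of radius $r$ in $\Omega_1$ and by one in $\Omega_2$. The convergence theorem \cite[Theorem 6.2]{PSW} assumes that the norms of $u,\theta,\Gamma$ in the above spaces, $1/r(\Gamma)$ and $|1/\theta|_\infty$ are bounded on all of $[0,t_*)$. It gives $t_*=\infty$, and it gives convergence if the limit set contains a stable equilibrium, that is, if $m=1$.

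To state our first result, fix $\alpha\in(1/2+(n+2)/2p,1)$ and put
$$Q(z)=|(u,\theta)|_{W^{2\alpha-2/p}_p(\Omega\setminus\Gamma)}+|\Gamma|_{W^{2+\alpha-2/p}_p}+1/r(\Gamma)+|1/\theta|_\infty,$$
with the norm of $\Gamma$ understood as in \cite[Section 6.1]{PSW}.

\begin{theorem}\label{main}
For each solution exactly one of the following holds.\\
{\bf (a)} $t_*=\infty$, and $z(t)$ converges in $\SM$ at an exponential rate to a point of $\cE$.\\
{\bf (b)} $Q(z(t))\to\infty$ as $t\to t_*$.
\end{theorem}

In case (b) we call the solution \emph{singular}. Thus convergence holds for every $m$, it comes with a rate, and the bounds are needed only in weaker norms and along one sequence of times.

Our second result, Theorem \ref{ball}, dispenses with the norm bounds. A global solution with $\inf_t r(\Gamma(t))>0$ converges exponentially in the energy norm, provided the temperature stays in an \emph{admissible} interval. Compact intervals are always admissible. For constant $\kappa_i,\mu_i,d_i$ an upper bound on $\theta$ is enough. If $\kappa_i\simeq1$, $\mu_i\simeq1+\theta$ and $d_i\gtrsim1+\theta^2$, the ball condition is the only hypothesis on the global solution.

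The third result, Theorem \ref{ripening}, sharpens the instability of equilibria with $m\ge2$: an open and dense set of nearby data leads to singular solutions.

For general constitutive laws, $Q$ cannot be replaced by $1/r(\Gamma)$ in Theorem \ref{main}. Proposition \ref{example} exhibits solutions with a fixed spherical interface and $t_*<\infty$. We do not know whether the ball condition and an admissible temperature range imply $t_*=\infty$. Nor do we decide whether the singularities of Theorem \ref{ripening} occur in finite time.

The case of equal densities is treated in \cite{PSSS,PSZ}, variable surface tension in \cite{PSSW}, and a unified theory in the monograph \cite{PS}. These works argue by linearized stability. To our knowledge, for flows with phase transitions they all keep the uniform bounds, and they obtain convergence only if the limit is stable or the solution is known to stay near one equilibrium. Invariant manifolds near unstable equilibria of quasilinear problems are constructed in \cite{PSWfol}. For volume preserving curvature flow and the Mullins--Sekerka flow, exponential convergence to several equal balls has been derived from quantitative Alexandrov theorems \cite{MPS,JMPS,JMOS}. There the dissipation controls the oscillation of the curvature at each instant. This fails here because of inertia: the entropy production vanishes on every state with $u=0$ and constant $\theta$.

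We therefore prove an entropy inequality over time intervals, by testing the momentum balance with suitable solenoidal fields. Such auxiliary fields were used for a single drop by Padula and Solonnikov \cite{PaSo}. The new element is a discontinuous field which moves mass between droplets and is controlled by the ball condition alone. We also use Fuglede's expansion of the area \cite{Fug}, a difference inequality in the manner of Nakao \cite{Nak}, and the trapping argument of \L ojasiewicz and Simon \cite{Sim}. Growth conditions of the above kind are familiar from \cite{FN}.

Section 2 collects the tools. The entropy inequality is stated in Section 3, and its proof is deferred to Section 7. Section 4 treats convergence under the ball condition, Section 5 contains the proof of Theorem \ref{main}, and Section 6 deals with Ostwald ripening.

\section{The Semiflow and the Balance Laws}

\subsection{Smoothing}
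Near a smooth reference hypersurface $\Sigma$, a state is described by the height function $h$ of $\Gamma$ and the pull backs of $u,\theta$ under the Hanzawa transform \cite[Section 2]{PSW}. We measure these coordinates in
$$X_{q,\beta}=W^{2\beta-2/q}_q(\Omega\setminus\Sigma)^{n+1}\times W^{2+\beta-2/q}_q(\Sigma),\qquad q>n+2,\quad\frac12+\frac{n+2}{2q}<\beta\le1.$$
The topology of $\SM$ is that of $X_{p,1}$. Rates in $\SM$ refer to this norm in the chart over the limiting interface. We use the following form of \cite[Corollary 3.3]{PSW}.

\medskip\noindent
{\bf (W)} \emph{Data in $X_{q,\beta}$ with $\theta>0$ which satisfy the compatibility conditions have a unique solution in the $L_q$-maximal regularity class with time weight $t^{1-\beta}$, on a locally uniform interval $[0,\tau]$. The solution depends continuously on the data. In particular, so does its value in $X_{q,1}$ at a fixed time in $(0,\tau]$.}
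\medskip

Solutions satisfy $h\in C^1(J;C^1(\Sigma))\cap C(J;C^2(\Sigma))$ on compact intervals $J$ within a chart \cite[Section 3.3]{PSW}. We also recall that, on a bounded domain or a compact manifold,
\begin{equation}\label{interp}
|w|_{W^s_p}\le C|w|_{L_1}^a|w|_{W^{s'}_q}^{1-a}\quad\text{for some }a\in(0,1),
\end{equation}
if $s<s'$, $p\le q$ and $W^{s'}_q\hookrightarrow L_\infty$.

\begin{lemma}\label{smooth}
{\bf (i)} For each $M$ there are $\tau\in(0,1]$ and a compact set $\cK\subset\SM$ such that $Q(z(0))\le M$ implies $t_*>\tau$ and $z(\tau)\in\cK$.\\
{\bf (ii)} If a solution converges in $\SM$ to $e\in\cE$, and its coordinates converge exponentially in $L_1$, then it converges exponentially in $\SM$.
\end{lemma}

\begin{proof}
(i) We argue as in the proof of \cite[Theorem 6.2]{PSW}. Take $\beta<\alpha$ in the above range. By compact embedding, $\{Q\le M\}$ is a finite union of sets, each of which lies in one chart and is relatively compact in $X_{p,\beta}$. Their closures consist of data to which (W) applies, and the claim follows.

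(ii) Fix $\beta<1$ in the range for $p$, and then $q>p$ so close to $p$ that $X_{p,1}\hookrightarrow X_{q,\beta}$. Apply (W) with $(q,\beta)$ near $e$. The resulting solutions agree with the given one, by uniqueness in the class with exponents $(p,\beta)$. Hence $z(t)$ is bounded in $X_{q,1}$ for large $t$, and \eqref{interp} applies.
\end{proof}

\subsection{The ball condition}
Let $\cM_r$ be the set of $C^{1,1}$-hypersurfaces $\Gamma=\partial\Omega_1\subset\Omega$ with $\Omega_2$ connected and $r(\Gamma)\ge r$. Their principal curvatures are bounded by $1/r$, and they are locally graphs with uniform bounds. So $\cM_r$ is compact for $C^1$-convergence. Consequently, on $\cM_r$ this convergence is equivalent to convergence of $\Omega_1$ in measure. Nearby members of $\cM_r$ are mapped onto each other by diffeomorphisms which are $C^1$-close to the identity and equal to it near $\partial\Omega$. In particular, areas and trace constants are bounded on $\cM_r$.

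\begin{lemma}\label{korn}
There is $C=C(r)$ such that $|v|_{H^1(\Omega\setminus\Gamma)}\le C|D(v)|_{L_2}$ whenever $\Gamma\in\cM_r$, $v=0$ on $\partial\Omega$ and $P_\Gamma\jp{v}=0$.
\end{lemma}

\begin{proof}
First fix $\Gamma$. We claim that for all $v$ vanishing on $\partial\Omega$,
$$|v|_{H^1(\Omega\setminus\Gamma)}\le C\big(|D(v)|_{L_2}+|P_\Gamma\jp{v}|_{L_2(\Gamma)}\big).$$
By Korn's second inequality and Rellich's theorem, it suffices to show that $v=0$ if the right side vanishes. Then $v$ is a rigid motion on each component of each phase, so $v=0$ in $\Omega_2$. On the boundary of a component $G$ of $\Omega_1$ it is therefore parallel to $\nu$, and
$$\int_G(\partial_iv_k-\partial_kv_i)\,dx=\int_{\partial G}(\nu_iv_k-\nu_kv_i)\,d\Gamma=0.$$
Thus $v$ is constant in $G$. Being everywhere normal to $\partial G$, it is zero.

A diffeomorphism $C^1$-close to the identity changes the right side of the claim by a small multiple of the left side. So the constant is locally uniform on the compact set $\cM_r$.
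\end{proof}

\subsection{Balance laws}
Conservation of $\sE$ and $|\Omega_1|$ and the entropy balance
\begin{equation}\label{entropy}
\frac{d\Phi}{dt}=\sP:=\int_\Omega\Big(\frac{2\mu(\theta)|D(u)|^2}{\theta}+\frac{d(\theta)|\nabla\theta|^2}{\theta^2}\Big)dx
\end{equation}
are standard \cite{PSSS,PSW}. We also need a weak form of the momentum balance.

A \emph{test field} is a field $\phi$ which is $C^1$ in $(t,x)$ up to the boundary of each phase, is divergence free in each phase, vanishes on $\partial\Omega$, and satisfies $P_\Gamma\jp{\phi}=0$. Since $\rho_1\neq\rho_2$, we may define $V_\phi$ and $j_\phi$ on $\Gamma$ by
$$\phi_i\cdot\nu=V_\phi+j_\phi/\rho_i,\qquad i=1,2.$$
The divergence theorem in both phases gives $\int_\Gamma V_\phi=\int_\Gamma j_\phi=0$.

\begin{lemma}\label{weak}
For each solution and each test field, for almost all $t$,
\begin{align*}
\frac d{dt}\int_\Omega\rho u\cdot\phi\,dx&=\int_\Omega\big(\rho u\cdot(\partial_t\phi+u\cdot\nabla\phi)-2\mu(\theta)D(u):D(\phi)\big)dx\\
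&\quad+\int_\Gamma\Big(\sigma HV_\phi-j_\phi\jp{\psi(\theta)}+j_\phi j\big(\jp{1/\rho}V+\jp{1/2\rho^2}j\big)\Big)d\Gamma.
\end{align*}
\end{lemma}

\begin{proof}
The transport theorem and integration by parts give the stated bulk terms. Since $\rho(u\cdot\nu-V)=j$, the integrand on $\Gamma$ is $j\jp{u\cdot\phi}-\jp{T\nu\cdot\phi}$. By \eqref{interface},
\begin{align*}
\jp{u\cdot\phi}&=\jp{1/\rho}(jV_\phi+j_\phi V)+\jp{1/\rho^2}jj_\phi,\\
\jp{T\nu\cdot\phi}&=V_\phi\big(\jp{1/\rho}j^2-\sigma H\big)+j_\phi\big(\jp{\psi(\theta)}+\jp{1/2\rho^2}j^2\big).\qedhere
\end{align*}
\end{proof}

\section{Entropy Production near Spheres}

\noindent{\bf 1.}\ We call an interval $I\subset(0,\infty)$ \emph{admissible} if there is $c>0$ such that for $s\in I$ and $i=1,2$
\begin{equation}\label{adm}
c\le\kappa_i(s)\le1/c,\qquad c(1+s)\le\mu_i(s)\le(1+s)/c,\qquad d_i(s)\ge c(1+s^2).
\end{equation}
Enlarging $I$, we may and do assume that it is closed in $(0,\infty)$ and contains $1$. Let $\cS(I,K)$ be the set of states with
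$$\theta(\bar\Omega)\subset I,\qquad r(\Gamma)\ge1/K,\qquad\int_\Omega(|u|^2+\theta+|\log\theta|)\,dx\le K.$$
For such a state define $\bar\theta\in I$ by requiring that $\bar\theta+\log\bar\theta$ is the mean of $\theta+\log\theta$. Then $1/C\le\bar\theta\le C$, with $C=C(K)$. By \eqref{adm}, $\sP$ controls the squared $L_2$-norms of $D(u)$, $\nabla\theta$ and $\nabla\log\theta$. Note that $\theta-\bar\theta$ and $\log\theta-\log\bar\theta$ have the same sign. So Poincar\'e's inequality for $\theta+\log\theta$, Lemma \ref{korn} and the trace theorem give
\begin{equation}\label{diss}
|u|_{H^1(\Omega\setminus\Gamma)}+|(V,j)|_{L_2(\Gamma)}+|\theta-\bar\theta|_{H^1(\Omega)}+|\log\theta-\log\bar\theta|_{H^1(\Omega)}\le C\sqrt{\sP}.
\end{equation}
In particular, along a solution in $\cS(I,K)$,
\begin{equation}\label{move}
|\Omega_1(t)\sd\Omega_1(s)|\le\int_s^t\!\!\int_\Gamma|V|\le C\int_s^t\sqrt{\sP}.
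\end{equation}

\step{2} Let $\omega_n$ be the area of the unit sphere. For a state with $m$ droplets define $R_*$, $a_*$ and $\theta_*$ by
$$m\omega_nR_*^n/n=|\Omega_1|,\qquad a_*=m\omega_nR_*^{n-1},\qquad\sum_i\rho_i|\Omega_i|\epsilon_i(\theta_*)+\sigma a_*=\sE.$$
The last equation has at most one solution. Near $\cE$ it has one, which depends continuously on the state. When $\theta_*$ exists, put
$$\Phi_*=\sum_i\rho_i|\Omega_i|\eta_i(\theta_*),\qquad\cF=\theta_*(\Phi_*-\Phi).$$
So $\Phi_*$ is the entropy of any equilibrium with the given $m$, volume and energy. Along a solution $\theta_*$ and $\Phi_*$ are constant, and $\dot\cF=-\theta_*\sP$. The definition of $\theta_*$ yields
\begin{equation}\label{F}
\cF=\int_\Omega\rho\Big(\frac{|u|^2}2+f(\theta)\Big)dx+\sigma(|\Gamma|-a_*),\qquad f_i(s)=\int_{\theta_*}^s\kappa_i(\tau)\Big(1-\frac{\theta_*}\tau\Big)d\tau.
\end{equation}
For $\theta_*\in I\cap[1/K,K]$ and $s\in I$, $f_i(s)$ is comparable to $s-\theta_*-\theta_*\log(s/\theta_*)$. Hence
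\begin{equation}\label{f}
c\min\{|s-\theta_*|,|s-\theta_*|^2\}\le f_i(s)\le C\big(|s-\theta_*|^2+|\log s-\log\theta_*|^2\big).
\end{equation}
For $m\ge2$ the functional $\cF$ takes both signs near an equilibrium.

\step{3} The central estimate is the following. Here $R_k(t)$ is the radius of a ball with the volume of the $k$-th droplet.

\begin{theorem}\label{key}
Let $\Omega_1^0$ be a union of $m$ balls with disjoint closures in $\Omega$, whose radii may differ. Let $I$ be admissible and $K>1$. There are $\delta,C>0$ with the following property. Suppose that on $J=[t_0,t_0+1]$ a solution satisfies
\begin{equation}\label{near}
z(t)\in\cS(I,K),\qquad|\Omega_1(t)\sd\Omega_1^0|\le\delta.
\end{equation}
Then for all $t\in J$:\\
{\bf (i)} $|R_k(t)-R_l(t)|^2\le C\int_J\sP$ for all $k,l$;\\
{\bf (ii)} $|\cF(t)|\le C\int_J\sP$, provided $\theta_*$ exists and lies in $I\cap[1/K,K]$.
\end{theorem}

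The proof is given in Section 7.

\begin{corollary}\label{decay}
In this setting there are $\gamma,C>0$ such that the following holds. If \eqref{near} is valid on $[t_0,t_1]$, $\theta_*\in I\cap[1/K,K]$ and $\cF(t_1)\ge0$, then for $t\in[t_0,t_1]$
$$\cF(t)\le Ce^{-\gamma(t-t_0)}\cF(t_0),\qquad|\Omega_1(t)\sd\Omega_1(t_0)|\le C\sqrt{\cF(t_0)}.$$
\end{corollary}

\begin{proof}
If $t+1\le t_1$, part (ii) gives $\cF(t)\le C(\cF(t)-\cF(t+1))$, so $\cF(t+1)\le e^{-\gamma}\cF(t)$. This proves the first estimate. Since $\cF\ge0$, the integral of $\sqrt\sP$ over $[t_0+k,t_0+k+1]\cap[t_0,t_1]$ is at most $(\cF(t_0+k)/\theta_*)^{1/2}$. Sum over $k$ and use \eqref{move}.
\end{proof}

\section{Convergence under the Ball Condition}

\begin{theorem}\label{ball}
Let $z$ be a solution with $t_*=\infty$ and $\inf_tr(\Gamma(t))>0$, whose temperature takes values in an admissible interval. Then there are $(0,\theta_\infty,\Gamma_\infty)\in\cE$ and $\gamma,C>0$ such that, for large $t$, $\Gamma(t)$ is the normal graph of a function $h(t)$ over $\Gamma_\infty$ and
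$$|u(t)|_{L_2}+|\theta(t)-\theta_\infty|_{L_1}+|h(t)|_{C^1}\le Ce^{-\gamma t}.$$
Moreover $\theta_*=\theta_\infty$, and $\cF(t)\ge0$ for all $t$.
\end{theorem}

\begin{proof}
{\bf 1.} By \eqref{adm}, on $I$ we have
$$\epsilon_i(s)\ge cs-C,\qquad\eta_i(s)\le C+C\log^+s-c\log^-s.$$
Conservation of energy therefore bounds $\int_\Omega(|u|^2+\theta)$. It follows that $\Phi\le C-c\int_\Omega\log^-\theta$. As $\Phi$ is nondecreasing, $z(t)\in\cS(I,K)$ for some $K$ and all $t$, and $\int_0^\infty\sP<\infty$.

\step{2} Choose $t_k\to\infty$ such that $\Gamma(t_k)$ converges in $\cM_{1/K}$ to some $\Gamma_\infty=\partial\Omega_1^\infty$. By \eqref{move}, $\Gamma(t)\to\Gamma_\infty$ in $C^1$ uniformly for $t\in J_k=[t_k,t_k+1]$.

Let $\phi\in C_c^\infty(\Omega)^n$ be divergence free and independent of $t$. Then $j_\phi=0$ and $\int_\Gamma HV_\phi=-\int_\Gamma\dv_\Gamma\phi$. By \eqref{adm} and \eqref{diss}, $\int_\Omega\mu(\theta)\theta\le C(1+\sP)$. So $\int_\Omega\rho u\cdot\phi$ and the bulk terms in Lemma \ref{weak} are $O(\sqrt\sP+\sP)$. Multiply the identity of that lemma by $\sin^2\pi(t-t_k)$, integrate over $J_k$, and let $k\to\infty$. This gives
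$$\int_{\Gamma_\infty}H\,\phi\cdot\nu\,d\Gamma=-\int_{\Gamma_\infty}\dv_{\Gamma_\infty}\phi\,d\Gamma=0,$$
where $H\in L_\infty(\Gamma_\infty)$.

Write $\Gamma_\infty$ locally as $x_n=\xi(x')$, and take $\phi=(\partial_nw)e_i-(\partial_iw)e_n$, where $w$ has small support and equals $w_0(x')$ near the graph. We obtain $\int H\partial_iw_0\,dx'=0$ for $i<n$. So $H$ is locally constant. By elliptic regularity and Alexandrov's theorem \cite{Ale}, each component of $\Gamma_\infty$ is a sphere. As the outer phase is connected, $\Omega_1^\infty$ is a union of $m$ balls with disjoint closures. Theorem \ref{key}(i), applied on $J_k$, shows that their radii are equal.

\step{3} Choose $s_k\in J_k$ with $\sP(s_k)\to0$. Along a subsequence $\bar\theta(s_k)\to\theta_\infty\in I$. By \eqref{diss}, $u(s_k)\to0$, $\theta(s_k)\to\theta_\infty$ and $\log\theta(s_k)\to\log\theta_\infty$ in $L_2$. On $I$, $\epsilon_i$ is Lipschitz in $s$ and $\eta_i$ is Lipschitz in $\log s$. So the energy and the entropy of $z(s_k)$ converge to those of $(0,\theta_\infty,\Gamma_\infty)$. This means that $\theta_*=\theta_\infty$ and that $\cF(t)$ decreases to $0$.

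\step{4} Enlarge $K$ so that $\theta_*\in[1/K,K]$, and take $\delta$, $C$ from Theorem \ref{key} and Corollary \ref{decay} with $\Omega_1^0=\Omega_1^\infty$. For $t_0=s_k$ with $k$ large,
$$|\Omega_1(t_0)\sd\Omega_1^\infty|+C\sqrt{\cF(t_0)}\le\delta/2.$$
As long as \eqref{near} holds, Corollary \ref{decay} shows that it holds with $\delta/2$ in place of $\delta$. By continuity it holds for all $t\ge t_0$. Thus $\cF$ decays exponentially.

Applying the corollary on $[t,s_k]$ and letting $k\to\infty$, we get $|\Omega_1(t)\sd\Omega_1^\infty|\le C\sqrt{\cF(t)}$. Hence $\Gamma(t)\to\Gamma_\infty$ in $C^1$, and $h(t)$ decays exponentially in $L_1$. The ball condition bounds $h(t)$ in $C^2$, so by interpolation it decays exponentially in $C^1$. The same then holds for $|\Gamma(t)|-a_*$. Now \eqref{F} and \eqref{f} give the decay of $u$ and of $\theta-\theta_\infty$.
\end{proof}

\section{Global Existence and Convergence}

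\subsection{Trapping}
A solution which starts near an equilibrium, stable or not, can move away only if its entropy exceeds $\Phi_*$ at some time.

\begin{proposition}\label{trap}
Let $e\in\cE$, and let $U$ be a neighbourhood of $e$ in $\SM$. There is an open neighbourhood $U_0$ of $e$ such that every solution with $z(0)\in U_0$ and $\cF\ge0$ on $[0,t_*)$ is global, stays in $U$, and converges exponentially in $\SM$ to a point of $\cE$.
\end{proposition}

\begin{proof}
Let $\Omega_1^0$ be the disperse phase of $e$. Shrinking $U$, we may assume that on $U$ we have $Q\le M$, condition \eqref{near} with $I=[1/K,K]$, and $\theta_*\in I$. Let $\tau$ and $\cK$ be as in Lemma \ref{smooth}(i). By continuity of the semiflow, there is an open neighbourhood $U_1$ of $e$ such that solutions starting in $U_1$ exist and stay in $U$ on $[0,1]$.

There is $\varepsilon>0$ such that $U_1$ contains all $z\in\cK$ with
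\begin{equation}\label{weakclose}
|\Omega_1\sd\Omega_1^0|+|\sE(z)-\sE(e)|+|\Phi(z)-\Phi(e)|\le\varepsilon.
\end{equation}
Otherwise compactness gives a state outside $U_1$ with the interface, the energy and the entropy of $e$. It has $\cF=0$, so it equals $e$ by \eqref{F}, a contradiction.

Let $U_0\subset U_1$, and suppose that $z(0),\dots,z(k-1)\in U_1$. Then $z(t)\in U$ on $[0,k]$, and $z(k)\in\cK$ because $z(k-\tau)\in U$. Energy is conserved, and Corollary \ref{decay} and $\cF\ge0$ give
$$|\Omega_1(k)\sd\Omega_1(0)|\le C\sqrt{\cF(0)},\qquad\Phi(z(0))\le\Phi(z(k))\le\Phi_*.$$
As $z(0)\to e$, we have $\cF(0)\to0$ and $\Phi_*\to\Phi(e)$. So if $U_0$ is small, independently of $k$, then $z(k)$ satisfies \eqref{weakclose} and lies in $U_1$. By induction the solution is global and stays in $U$.

Theorem \ref{ball} now gives exponential convergence to a point of $\cE$ in the weak norms stated there. Since $z(t)\in\cK$ for $t\ge\tau$, the convergence holds in $\SM$. Lemma \ref{smooth}(ii) gives the rate.
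\end{proof}

\subsection{Proof of Theorem \ref{main}}
Clearly (a) excludes (b). Suppose that (b) fails, so that $Q(z(t_k))\le M$ for some sequence $t_k\to t_*$. By Lemma \ref{smooth}(i), $t_*>t_k+\tau$ for all $k$, hence $t_*=\infty$. Moreover, a subsequence of $z(t_k+\tau)$ converges in $\SM$ to a state $e$.

Then $\Phi(z(t))$ increases to $\Phi(e)$. By continuity of the semiflow, $\Phi$ is constant along the solution through $e$. By \eqref{entropy} and Lemma \ref{korn}, this solution has $u=0$ and constant temperature, so it is stationary, and $e\in\cE$ by \cite[Theorem 1.1]{PSW}. The state $e$ has the same $m$, volume and energy as $z$. Thus $\Phi_*=\Phi(e)$ and $\cF(t)\ge0$ for all $t$. Proposition \ref{trap}, applied from time $t_k+\tau$ with $k$ large, yields (a).\qed

\subsection{Complements}
A singular solution which satisfies the hypotheses of Theorem \ref{ball} must grow exponentially.

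\begin{corollary}
In Theorem \ref{ball}, let $w(t)$ be the difference of the coordinates of $z(t)$ and of its limit, in the chart over $\Gamma_\infty$. Then either $w(t)\to0$ exponentially in $X_{p,1}$, or there is $\gamma_1>0$ such that $|w(t)|_{X_{p,1}}\ge e^{\gamma_1t}$ for all large $t$.
\end{corollary}

\begin{proof}
By Theorem \ref{ball} and \eqref{interp}, $|w(t)|_{X_{p,\alpha}}\le Ce^{-a\gamma t}|w(t)|_{X_{p,1}}^{1-a}$ for some $a\in(0,1)$. Put $\gamma_1=a\gamma$. If $|w(t_k)|_{X_{p,1}}\le e^{\gamma_1t_k}$ along a sequence $t_k\to\infty$, then $w(t_k)\to0$ in $X_{p,\alpha}$. So $Q(z(t_k))$ is bounded, and Theorem \ref{main} applies.
\end{proof}

Without further assumptions on the material, singularities need not be geometric.

\begin{proposition}\label{example}
Let $n$ be even and $\Omega$ a ball. Suppose that $\inf\mu_i>0$ and $\sup\epsilon_i<\infty$, for example $\mu_i=1$ and $\kappa_i(s)=e^{-s}$. Then there is a solution with $t_*<\infty$ whose interface is a fixed sphere.
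\end{proposition}

\begin{proof}
Identify $\R^n$ with $\mathbb C^{n/2}$, with $\Omega$ centred at $0$. Let $\Gamma(0)$ be a concentric sphere, $\theta(0)=1$, and $u(0)=w(|x|)\,{\rm i}x$, where $w$ is smooth and $u(0)$ has compact support in $\Omega_2$. These data lie in $\SM$. Choose $w$ so large that
\begin{equation}\label{large}
\frac12\int_\Omega\rho|u(0)|^2dx>\sum_k\rho_k|\Omega_k|\big(\sup\epsilon_k-\epsilon_k(1)\big).
\end{equation}
The data are invariant under the unitary group, which acts transitively on spheres. By uniqueness the solution is invariant, too. So $\Gamma(t)$ is a concentric sphere, and it is fixed by conservation of volume. Also $j$ is constant on $\Gamma$ and has mean zero, so $j=0$. Hence, by Lemma \ref{korn},
$$\frac d{dt}\int_\Omega\rho|u|^2dx=-4\int_\Omega\mu(\theta)|D(u)|^2dx\le-c\int_\Omega\rho|u|^2dx.$$
On the other hand, \eqref{large} and conservation of energy bound the kinetic energy from below by a positive constant. Therefore $t_*<\infty$.
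\end{proof}

\section{Ostwald Ripening}

\begin{theorem}\label{ripening}
Let $e\in\cE$ have $m\ge2$ droplets. There are an open neighbourhood $U_0$ of $e$ and a relatively closed set $\cW\subset U_0$, contained in a Lipschitz submanifold of $\SM$ of codimension $m-1$, with the following properties.\\
{\bf (i)} Solutions starting in $\cW$ converge exponentially in $\SM$.\\
{\bf (ii)} Solutions starting in the open dense subset $U_0\setminus\cW$ of $U_0$ are singular. If such a solution is global and its temperature stays in an admissible interval, then $\inf_tr(\Gamma(t))=0$.
\end{theorem}

\begin{proof}
{\bf 1.} Let $U$ be a small neighbourhood of $e$, to be fixed below, and take $U_0$ from Proposition \ref{trap}. Let $\cW$ be the set of data in $U_0$ for which $\cF\ge0$ on $[0,t_*)$. It is relatively closed by continuity of the semiflow. Solutions starting in $\cW$ stay in $U$ and satisfy (i). If $\cF$ becomes negative, then the entropy exceeds that of every possible limit in $\cE$. So Theorems \ref{main} and \ref{ball} give the assertions on the solutions in (ii). It remains to show that $\cW$ lies in a Lipschitz graph of codimension $m-1$.

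\step{2} We work in the chart over the interface of $e$, with $e$ as origin, and use three facts from \cite[Sections 4 and 5]{PSW}.
\begin{itemize}
\item Near $0$, $\SM$ consists of the points $y+\varphi(y)$, where $y$ lies in a closed subspace $\SX$ of $X_{p,1}$, $\varphi$ is $C^1$, $\varphi(0)=0$ and $\varphi'(0)=0$.
\item On $[0,1]$ the problem for $w=(z,\pi)$ reads $\mathbb Lw=N(w)$. Here $N$ is $C^1$ from the maximal regularity space $\mathbb E$ to the data space $\mathbb F$, with $N'(0)=0$, and $|w|_{\mathbb E}\le C(|\mathbb Lw|_{\mathbb F}+|z(0)|_{X_{p,1}})$.
\item The equation $\mathbb Lw=0$ generates a compact semigroup $e^{-Lt}$ on $\SX$. The spectrum of $-L$ in the open right half-plane consists of $m-1$ positive eigenvalues \cite[Theorem 4.4]{PSW}.
\end{itemize}

Let $w,w'$ be two solutions in $U$, with coordinates $y_k,y_k'\in\SX$ at time $k$, and put $\Delta_k=y_k-y_k'$. Given $\varepsilon>0$, continuous dependence allows us to choose $U$ so small that $N$ and $\varphi$ have Lipschitz constant at most $\varepsilon$ on the relevant balls. The linear estimate and absorption give $|w-w'|_{\mathbb E}\le C|\Delta_0|$.

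Now subtract from $w-w'$ the solution of $\mathbb Lv=0$ with initial value $\Delta_0$. The remainder has data $N(w)-N(w')$ and $\varphi(y_0)-\varphi(y_0')$, so its norm is at most $C\varepsilon|\Delta_0|$. The same argument applies on each interval $[k,k+1]$, and therefore
\begin{equation}\label{diff}
|\Delta_{k+1}-e^{-L}\Delta_k|\le C\varepsilon|\Delta_k|.
\end{equation}

\step{3} We conclude by the usual cone argument. Split $\SX=X^u\oplus X^{cs}$ into the unstable spectral subspace and its spectral complement. There are numbers $a>b>1$ and an equivalent norm $|y|=\max\{|y^u|,|y^{cs}|\}$ such that $|e^{-L}y^u|\ge a|y^u|$ and $|e^{-L}y^{cs}|\le b|y^{cs}|$. Fix $\varepsilon$, and with it $U$, so that $a-C\varepsilon>b+C\varepsilon$.

If $|\Delta_0^u|>|\Delta_0^{cs}|$, then by \eqref{diff} this inequality persists for all $k$, and $|\Delta_k^u|\ge(a-C\varepsilon)^k|\Delta_0^u|\to\infty$. This is impossible for two solutions starting in $\cW$. Hence $|\Delta_0^u|\le|\Delta_0^{cs}|$ on $\cW$, and $\cW$ is the graph of a Lipschitz map from a subset of $X^{cs}$ to $X^u$. As $X^u$ has dimension $m-1$, this map extends to a Lipschitz map on $X^{cs}$, whose graph is nowhere dense.
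\end{proof}

\section{Proof of Theorem \ref{key}}

Write $\Omega_1^0=\bigcup_kB(x_k,R_k^0)$. Fix $\delta_0<\min_kR_k^0/4$ such that the balls $B(x_k,R_k^0+3\delta_0)$ have disjoint closures in $\Omega$. Let $\chi_k$ be a smooth function which equals $1$ near $R_k^0$ and has support in $(R_k^0-\delta_0,R_k^0+\delta_0)$. Constants depend only on $\Omega_1^0$, $I$, $K$ and the data of the problem.

\subsection{Nearly spherical droplets}
Let $c_k(t)$ be the barycentre of the $k$-th droplet $\Omega_{1,k}$, and use polar coordinates $x=c_k+s\omega$, with $\omega$ in the unit sphere $S$. By Section 2.2, if $\delta$ is small, then
$$\Gamma_k=\partial\Omega_{1,k}=\{c_k+\lambda_k(t,\omega)\omega:\ \omega\in S\},$$
where $|c_k-x_k|+|\lambda_k-R_k^0|_{C^1}$ is as small as we wish and $|\lambda_k|_{C^2}\le C$. The functions $c_k$, $\lambda_k$ and $\nabla_S\lambda_k$ are $C^1$ in all variables. Put
$$g_k=\frac{\lambda_k^n-R_k^n}n,\qquad b_k=\frac1{R_k}-\frac1m\sum_l\frac1{R_l},\qquad X^2=|b|^2+\sum_k|g_k|_{H^1(S)}^2.$$
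Then $\int_Sg_k=0$, $\sum_kb_k=0$ and $X\le C$. Moreover, $|b|$ is comparable to $\max|R_k-R_l|$.

The derivatives of the volume and of the barycentre of a droplet are bounded by $C|V|_{L_1(\Gamma)}$, and $V=(\dot c_k+\partial_t\lambda_k\,\omega)\cdot\nu$. So \eqref{diss} gives
\begin{equation}\label{speed}
|\dot c_k|+|\dot b|+|\partial_t\lambda_k|_{L_2(S)}+|\partial_tg_k|_{L_2(S)}\le C\sqrt\sP.
\end{equation}

The area of $\Gamma_k$ is ${\sf A}(R_k,g_k)$, where
$${\sf A}(R,g)=\int_S\big(\lambda^{2n-2}+\lambda^{-2}|\nabla_Sg|^2\big)^{1/2}d\omega,\qquad\lambda=(R^n+ng)^{1/n}.$$
The integrand equals
$$R^{n-1}+\frac{n-1}Rg+\frac{|\nabla_Sg|^2-(n-1)g^2}{2R^{n+1}}$$
plus a smooth function of $(g,\nabla_Sg)$ which vanishes to third order at $0$.

As in \cite{Fug}, the barycentre condition $\int_S\lambda_k^{n+1}\omega\,d\omega=0$ implies $|\int_Sg_k\omega\,d\omega|\le C|g_k|_{L_2}^2$. The first eigenvalues of $-\Delta_S$ are $0$, $n-1$ and $2n$, and $|g_k|_{C^1}$ is small. Hence $\int_S(|\nabla_Sg_k|^2-(n-1)g_k^2)\ge c|g_k|_{H^1}^2$, and for small $\delta$
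\begin{equation}\label{fuglede}
\frac d{d\tau}\Big|_{\tau=1}{\sf A}(R_k,\tau g_k)\ge c|g_k|_{H^1}^2.
\end{equation}
The expansion also gives $||\Gamma_k|-\omega_nR_k^{n-1}|\le C|g_k|_{H^1}^2$. Since $\sum_kR_k^n=mR_*^n$, we have $|R_k-R_*|\le C|b|$, and Taylor's formula in the variables $R_k^n$ yields $|\sum_kR_k^{n-1}-mR_*^{n-1}|\le C|b|^2$. Therefore
\begin{equation}\label{area}
\big||\Gamma|-a_*\big|\le CX^2.
\end{equation}

\subsection{A field which changes the shapes}
Solve $\Delta_SG_k=g_k$ with $\int_SG_k=0$, and set
$$\phi^1=\sum_k\Big(\chi_k(s)s^{1-n}g_k(\omega)\,\omega-\chi_k'(s)s^{2-n}\nabla_SG_k(\omega)\Big),$$
each summand in its own polar coordinates. This field is divergence free and continuous across $\Gamma$. So it is a test field with $j_{\phi^1}=0$. Elliptic estimates on $S$ and \eqref{speed} give
\begin{equation}\label{phi1}
|\phi^1|_{C^1}\le C,\qquad|\phi^1|_{H^1}\le CX,\qquad|\partial_t\phi^1|_{L_2}\le C\sqrt\sP.
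\end{equation}
On $\Gamma_k$ we have $V_{\phi^1}d\Gamma=g_k\,d\omega$. Thus $V_{\phi^1}$ is the normal velocity of the variation in \eqref{fuglede}, and
\begin{equation}\label{gain1}
-\int_\Gamma HV_{\phi^1}\,d\Gamma\ge c\sum_k|g_k|_{H^1}^2.
\end{equation}

\subsection{A field which exchanges mass}
\noindent{\bf 1.}\ Let $Y_k(x)=(x-x_k)/|x-x_k|^n$. Choose $\xi_k\in C_c^\infty(B(x_k,R_k^0+3\delta_0))$ equal to $1$ near the closed ball $B_k=\bar B(x_k,R_k^0+2\delta_0)$. The function $\sum_kb_k\nabla\xi_k\cdot Y_k$ has compact support in the connected open set $\Omega\setminus\bigcup_kB_k$, and its integral is $-\omega_n\sum_kb_k=0$. So it is the divergence of a smooth field with compact support in that set, which we may choose linear in $b$.

Subtracting this field from $\sum_kb_k\xi_kY_k$, we obtain a smooth divergence free field $\Psi[b]$ on $\Omega\setminus\{x_1,\dots,x_m\}$. It is linear in $b$, vanishes near $\partial\Omega$, and equals $b_kY_k$ on $B_k$.

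\step{2} We next extend the tangential part of $Y_k$ into the droplet. In this step we omit the index $k$ where possible. On the annulus $O=\{|s-R_k^0|<\delta_0\}$ put $\ell_0=s-\lambda(\omega)$, so that $|\nabla\ell_0|\ge1$. Define
$$\ell=\chi(s)\ell_0,\qquad Z=\chi(s)\,\frac{Y\otimes\nabla\ell_0-\nabla\ell_0\otimes Y}{|\nabla\ell_0|^2},$$
both extended by zero to $\R^n$. Then $|\ell|_{C^2}+|Z|_{C^1}\le C$. The matrix $Z$ is skew symmetric, and $Z\nabla\ell=P_\Gamma Y$ on $\Gamma_k$.

We use the classical device of mollifying at a variable scale. Take $\vartheta\in C_c^\infty(B(0,1))$ with integral $1$, put $\tilde\vartheta=\vartheta-\dv(y\vartheta)$, and set
$$A(x)=\ell(x)\int Z(x-\ell(x)y)\,\vartheta(y)\,dy.$$
Differentiation and an integration by parts in $y$ give
\begin{align}
\partial_iA&=\int Z(x-\ell y)\big(\partial_i\vartheta(y)+\partial_i\ell(x)\,\tilde\vartheta(y)\big)dy,\label{dA}\\
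\partial_tA&=\partial_t\ell\int Z(x-\ell y)\tilde\vartheta(y)\,dy+\ell\int(\partial_tZ)(x-\ell y)\vartheta(y)\,dy.\label{dtA}
\end{align}
By \eqref{dA}, $\nabla A$ is $C^1$ in $(t,x)$, and $|A|_{C^2}\le C$ in $x$. The field $\dv A=(\sum_l\partial_lA_{il})_i$ is divergence free, because $A$ is skew symmetric. On $\Gamma_k$ it equals $Z\nabla\ell=P_\Gamma Y$.

We claim that
\begin{equation}\label{timeA}
\Big|\int_{\Omega_{1,k}}u\cdot\partial_t\dv A\,dx\Big|\le C\sP.
\end{equation}
Let $v=|\dot c_k|+|\partial_t\lambda(\omega)|$ on $O$ and $v=0$ elsewhere. Then $|v|_{L_2}\le C\sqrt\sP$ by \eqref{speed}, and $|\partial_t\ell|+|\partial_t\ell_0|\le Cv$ on $O$.

The matrix $Z$ is a smooth function of $(x,c_k,\nabla\ell_0)$, and $\nabla^2\ell_0$ is bounded. By the chain and product rules we may therefore write
$$\partial_tZ=Z^{(0)}+\sum_{i=1}^n\partial_iZ^{(i)},\qquad|Z^{(i)}|\le Cv\quad(0\le i\le n).$$
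In the last term of \eqref{dtA}, the factor $\ell$ turns $\partial_i$ into a derivative in $y$, which we move onto $\vartheta$. This gives $|\partial_tA|\le C(v+{\sf M}v)$, where ${\sf M}$ is the Hardy--Littlewood maximal operator. Hence $|\partial_tA|_{L_2}\le C\sqrt\sP$. On $\Gamma_k$ we have $\partial_tA=Z\partial_t\ell$ and $|\partial_t\ell|\le C|V|$. An integration by parts bounds the left side of \eqref{timeA} by
$$|\nabla u|_{L_2}|\partial_tA|_{L_2}+C|u_1|_{L_2(\Gamma)}|V|_{L_2(\Gamma)},$$
and \eqref{diss} proves the claim.

\step{3} Now define
$$\phi^2=\frac{\jp{\rho}}{\rho_2}\Psi[b]\ \text{ in }\Omega_2,\qquad\phi^2=\frac{\jp{\rho}}{\rho_2}\,b_k\dv A_k\ \text{ in }\Omega_{1,k}.$$
The tangential traces agree, so $\phi^2$ is a test field. Its inner normal trace vanishes, which gives $V_{\phi^2}=b_kY_k\cdot\nu$ and $j_{\phi^2}=-\rho_1V_{\phi^2}$ on $\Gamma_k$. By \eqref{diss}, \eqref{speed} and \eqref{timeA},
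\begin{equation}\label{phi2}
|\phi^2|_{C^1(\Omega\setminus\Gamma)}+|j_{\phi^2}|_\infty\le C|b|,\qquad\Big|\int_\Omega\rho u\cdot\partial_t\phi^2dx\Big|\le C\sP.
\end{equation}

The quantity $-\int_{\Gamma_k}HY_k\cdot\nu=\int_{\Gamma_k}\dv_\Gamma Y_k$ is the integral over $S$ of a smooth function of $(\omega,g_k,\nabla_Sg_k)$. For $g_k=0$ the surface is a sphere of radius $R_k$ enclosing $x_k$, and the value is $(n-1)\omega_n/R_k$. Since $\sum_kb_k/R_k=|b|^2$, it follows that
\begin{equation}\label{gain2}
-\int_\Gamma HV_{\phi^2}\,d\Gamma\ge(n-1)\omega_n|b|^2-C|b|\sum_k|g_k|_{H^1}.
\end{equation}

\subsection{Conclusion}
\noindent{\bf 1.}\ Let $\phi=\Lambda\phi^1+\phi^2$ and $\cJ=\int_\Omega\rho u\cdot\phi\,dx$. For a large fixed constant $\Lambda$, \eqref{gain1} and \eqref{gain2} give
$$\sigma\int_\Gamma HV_\phi\,d\Gamma\le-cX^2.$$
We estimate the other terms of Lemma \ref{weak} by means of \eqref{diss}, \eqref{phi1} and \eqref{phi2}. The term with $\partial_t\phi$, the convective term, and the interface terms containing $j$ are all bounded by $C\sP$. Since $\mu(\theta)\theta\le C(1+|\theta-\bar\theta|^2)$, the viscous term is bounded by
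$$C\sqrt\sP\Big(\int_\Omega\mu(\theta)\theta|D(\phi)|^2dx\Big)^{1/2}\le C\sqrt\sP\,(X+\sqrt\sP).$$
On $I$ we have $|\psi_i'(s)|\le C(1+|\log s|)$, and hence $|\psi_i(s)-\psi_i(\bar\theta)|\le C(|s-\bar\theta|+|s-\bar\theta|^2)$. As $\int_\Gamma j_\phi=0$, the trace theorem gives
$$\Big|\int_\Gamma j_\phi\jp{\psi(\theta)}\Big|=\Big|\int_\Gamma j_\phi\jp{\psi(\theta)-\psi(\bar\theta)}\Big|\le C(X\sqrt\sP+\sP).$$
Altogether,
$$\dot\cJ\le-cX^2+C(X\sqrt\sP+\sP),\qquad|\cJ|\le CX\sqrt\sP.$$

\step{2} With $\zeta(t)=\sin\pi(t-t_0)$ this implies $\frac d{dt}(\zeta^2\cJ)\le-\frac c2\zeta^2X^2+C\sP$. Integration over $J$ yields $\int_J\zeta^2(X^2+\sP)\le C\int_J\sP$. So there is $t_1\in J$ with
\begin{equation}\label{goodtime}
X(t_1)^2+\sP(t_1)\le C\int_J\sP.
\end{equation}
Together with $|\dot b|\le C\sqrt\sP$, this proves (i).

\step{3} For (ii), the definition of $\theta_*$ gives
$$\sum_i\rho_i|\Omega_i|\big(\epsilon_i(\theta_*)-\epsilon_i(\bar\theta)\big)=\int_\Omega\rho\Big(\frac{|u|^2}2+\epsilon(\theta)-\epsilon(\bar\theta)\Big)dx+\sigma(|\Gamma|-a_*).$$
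Recall that $|u|_{L_2}$ and $X$ are bounded. So \eqref{adm}, \eqref{diss} and \eqref{area} imply $|\bar\theta-\theta_*|\le C(\sqrt\sP+X)$. The same bound holds for $|\log\bar\theta-\log\theta_*|$, because both temperatures lie in a fixed compact subinterval of $(0,\infty)$. Now \eqref{F}, \eqref{f}, \eqref{diss} and \eqref{area} give $|\cF|\le C(\sP+X^2)$. By \eqref{goodtime}, $|\cF(t_1)|\le C\int_J\sP$. Since $\dot\cF=-\theta_*\sP$, this bound extends to all $t\in J$.\qed

\end{document}
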